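\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\bend}{\operatorname{bend}}

\begin{document}

\title{Bend-Bounded Split Graphs:\\ Chopsticks, Skewers, and Layer Cakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is $B_k$-VPG if it is the intersection graph of grid paths with at most
$k$ bends each. Recognizing these graphs is NP-complete for every $k$, but for
$k=0$ the problem is polynomial on chordal graphs. We show that for every fixed
$k\ge 1$ it is NP-complete on split graphs, even if the input comes with a
$B_{k+1}$-VPG representation. We also show that the hierarchy of split
$B_k$-VPG graphs is strict at every level, which answers a question of Chaplick,
Jel\'{\i}nek, Kratochv\'{\i}l and Vysko\v{c}il. Finally, unless
$\mathrm{P}=\mathrm{NP}$, the number of bends that a split graph needs cannot be
approximated within any constant factor.
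\end{abstract}

\section{Introduction}

A \emph{$B_k$-VPG representation} of a graph $G$ assigns to each vertex a path
in the rectangular grid with at most $k$ bends, so that two vertices are adjacent
exactly when their paths have a common point. Graphs with such a representation
form the class $B_k$-VPG, introduced by Asinowski et al.~\cite{Asinowski}. The
least such $k$ is the \emph{bend number} $\bend(G)$. It is finite precisely for
string graphs. These include all \emph{chordal} graphs, which have no induced
cycle of length four or more, and in particular all \emph{split} graphs, whose
vertices can be partitioned into a clique and an independent set.

Recognition of $B_0$-VPG graphs is NP-complete by a result of
Kratochv\'{\i}l~\cite{plsat}. Chaplick, Jel\'{\i}nek, Kratochv\'{\i}l and
Vysko\v{c}il~\cite{CJKV} proved that $B_k$-VPG $\subsetneq B_{k+1}$-VPG for all
$k$, and that membership in $B_k$-VPG is NP-complete even for graphs given with
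a $B_{k+1}$-VPG representation. Their constructions control a representation by
means of many induced cycles. Without such cycles the case $k=0$ becomes
polynomial, as shown for split graphs by Golumbic and Ries~\cite{GolRies} and for
chordal graphs by Chaplick, Cohen and Stacho~\cite{CCS}. This led the authors
of~\cite{CJKV} to conjecture that restrictions of this kind make recognition
polynomial for larger $k$ too. They also asked whether the hierarchy is strict at
every level within chordal graphs.

Chakraborty, Das, Mukherjee and Sahoo~\cite{CDMS} showed that split graphs have
unbounded bend number, so that the hierarchy is strict at infinitely many
unspecified levels. For general graphs, Musta\c{t}\u{a} and Pergel~\cite{MP}
showed that it is NP-hard to distinguish bipartite $B_0$-VPG graphs from graphs
that are not string graphs at all. No such reduction can produce chordal
instances, and we know of no earlier hardness result for recognizing chordal
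$B_k$-VPG graphs.

Our main result is that the hardness theorem of~\cite{CJKV} holds within split
graphs for every $k\ge1$: membership in $B_k$-VPG is NP-complete for split graphs
given with a $B_{k+1}$-VPG representation (Theorem~\ref{thm:hardness}). Thus, if
$\mathrm{P}\ne\mathrm{NP}$, the conjecture fails for split and for chordal
graphs, and $k=0$ is the only tractable case. We also answer the question on the
hierarchy, by showing that every integer $k\ge 0$ is the bend number of a split
graph (Corollary~\ref{cor:sep}).

For $k\ge2$ both results come from one construction. For fixed $\ell$, it turns
a graph $G$ with chromatic number $3\le\chi(G)\le\ell+1$ into a split graph with
bend number exactly $\chi(G)-1$ (Theorem~\ref{thm:cake}). Hardness results for
approximate coloring therefore carry over. In particular, the bend number of
split graphs has no constant-factor approximation unless
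$\mathrm{P}=\mathrm{NP}$. With a recent theorem of Fei, Minzer and
Wang~\cite{FMW}, it is even NP-hard to distinguish split graphs with bend number
at most $2$ from those with bend number $\ell$, for any fixed $\ell\ge3$
(Theorem~\ref{thm:gap}). The case $k=1$ needs a separate reduction.

Section~\ref{sec:lemmas} contains two planarity lemmas, which take the place of
the Noodle-Forcing Lemma of~\cite{CJKV}. In Section~\ref{sec:cake} we build the
``layer cake'' that converts colors into bends, and we separate the classes.
Section~\ref{sec:hardness} contains the hardness proofs, and we close with the
questions that remain open.

\section{Chopstick and Skewer Lemmas}
\label{sec:lemmas}

We begin with some conventions. A \emph{path} is a simple polygonal curve made
of horizontal and vertical closed segments, and a path with $k$ bends has $k+1$
segments. A segment may degenerate to a point, and a one-point path counts as a
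horizontal segment. We allow real coordinates, since replacing each coordinate by
its rank gives an equivalent representation on a grid of polynomial size. This
also shows that recognition of $B_k$-VPG is in NP. We assume no general position,
so paths may touch or overlap. Two segments \emph{cross} if they are
perpendicular and share a point that is an endpoint of neither. Given a
representation, we identify vertices with their paths. We write
$[n]=\{1,\dots,n\}$.

The independent set of a split graph is represented by pairwise disjoint paths,
and both lemmas exploit this. Suppose that we have a family of labeled segments,
where several segments may have the same label. A path \emph{joins} two distinct
labels $a$ and $b$ if the set of labels of the segments that it meets is exactly
$\{a,b\}$. The first lemma says that few pairs can be joined unless segments
cross. A related count, for representations without overlaps, is used
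in~\cite{CDMS}.

\begin{lemma}[Chopstick Lemma]\label{lem:chop}
Let $\Sigma$ be a family of $n$ labeled axis-parallel segments, no two of which
cross, and let $\Gamma$ be a family of pairwise disjoint paths. Then at most
$24n$ pairs of labels are joined by members of $\Gamma$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of endpoints of the segments, and cut every segment at all
the points of $Z$ that it contains. Call the points of $Z$ and the resulting open
pieces \emph{atoms}. Since no two segments cross, two atoms that meet are equal.
Each point of $Z$ is the left end of at most one horizontal piece and the lower
end of at most one vertical piece, so there are at most $6n$ atoms. Give each
atom the labels of all the segments that contain it.

If a path joining $a$ and $b$ meets an atom with both labels, then this atom has
no other label. This accounts for at most $6n$ pairs. For every other joined pair
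$\{a,b\}$, choose a member of $\Gamma$ that joins it, and take a shortest subpath
from a segment labeled $a$ to a segment labeled $b$. The interior of this subpath
avoids all atoms. One of its ends is in an atom labeled only $a$, and the other
is in an atom labeled only $b$. The chosen subpaths are pairwise disjoint, and
they connect distinct pairs of atoms. Shrink each open piece to a closed segment
that still contains the ends of subpaths lying on it, and contract these segments
to points. We obtain a simple plane graph with at most $6n$ vertices, and hence
with at most $18n$ edges.
\qed\end{proof}

The second lemma is the familiar planarity of visibility graphs (see,
e.g.,~\cite{TT}), in the form that we need.

\begin{lemma}[Skewer Lemma]\label{lem:skewer}
For every finite family $\Gamma$ of pairwise disjoint paths there is a planar
graph on the vertex set $\Gamma$ in which the paths met by any one horizontal
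segment induce a connected subgraph. The same holds for vertical segments.
\end{lemma}

\begin{proof}
Make two paths adjacent if some horizontal segment has one end on each of them
and its interior avoids all of $\Gamma$. Two such segments are equal or have
disjoint interiors, so contracting each path to a point gives a plane drawing.
As we walk along any horizontal segment, two different paths that we meet
consecutively are adjacent.
\qed\end{proof}

\section{Relations between Classes}
\label{sec:cake}

We now show that the bend number of split graphs can simulate the chromatic
number.

\begin{theorem}\label{thm:cake}
Fix $\ell\ge2$. Every nonempty graph $G$ without isolated vertices can be
transformed in polynomial time into a split graph $F_\ell(G)$ with the following
properties.
\begin{enumerate}
\item For each fixed $k\ge2$, a $B_k$-VPG representation of $F_\ell(G)$ can be
computed in polynomial time from any proper $(k+1)$-coloring of $G$.
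\item $\bend(F_\ell(G))\ge\min\{\ell,\chi(G)-1\}$.
\end{enumerate}
In particular, $\bend(F_\ell(G))=\chi(G)-1$ whenever $3\le\chi(G)\le\ell+1$.
\end{theorem}

\begin{proof}
Put $m=51\ell$. Let $H$ arise from $G$ by replacing each vertex $u$ with
independent vertices $u_1,\dots,u_m$ and each edge with a complete bipartite
graph. A \emph{node} is a sequence of at most $\ell+1$ edges of $H$, and a
\emph{leaf} is a node of length $\ell+1$. Let $N$ be the number of leaves. A node
is \emph{below} a node $\tau$ if it has $\tau$ as a prefix, so $\tau$ is below
itself. A \emph{slot} is a pair $(\tau,x)$, where $\tau$ is a node other than a
leaf and $x\in V(H)$. A node \emph{uses} this slot if it is below $\tau a$ for
some edge $a$ incident with $x$.

The \emph{layer cake} $F_\ell(G)$ is the following split graph.
\begin{itemize}
\item The clique consists of the leaves and of the \emph{frames} $f_{d,j}$ for
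$0\le d\le\ell$ and $j\in[N]$.
\item The independent set consists of the \emph{crumbs} $e(\tau,x,j)$, for each
slot $(\tau,x)$ and each $j\in[N]$. This crumb is adjacent to the frame
$f_{|\tau|,j}$ and to the leaves that use $(\tau,x)$.
\end{itemize}
For fixed $\ell$ this graph has polynomial size. Informally, a leaf selects an
edge in each layer and must spend different segments on the two ends of this
edge, so its segments act as colors. The frames prevent a slot from sitting at a
bend and receiving two colors.

\medskip\noindent\emph{Proof of the first property.}
For $z\in(-1,1)^{k+1}$ we define a $k$-bend staircase $S(z)$. Put $t_0=0$ and
$t_{k+2}=3(k+2)$, and for $s\in[k+1]$ put $t_s=3s-(-1)^sz_s$. The $s$-th segment
of $S(z)$ is $[t_{s-1},t_{s+1}]\times\{t_s\}$ if $s$ is odd, and
$\{t_s\}\times[t_{s-1},t_{s+1}]$ if $s$ is even. It runs across the open square
$Q_s=(3s-1,3s+1)^2$, and no other segment of $S(z)$ meets $Q_s$. Along $S(z)$,
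the difference $y-x$ is a continuous function of $x+y$, with value $2z_s$ at
$x+y=6s$. Hence
\begin{equation}\label{eq:stairs}
S(z)\text{ meets }S(z')\quad\text{if $z_s<z'_s$ and $z_{s'}>z'_{s'}$ for some
$s,s'$.}
\end{equation}

Give the frames distinct numbers $\theta\in(0,1)$, and represent each frame by
the mirror image of $S(\theta,-\theta,\theta,\dots)$ in the line $y=x$. The
frames meet each other by~\eqref{eq:stairs}, but not inside any $Q_s$. Each frame
crosses each staircase $S(z)$ once in every $Q_s$. (Two such interleaved
staircases form the sausage of~\cite{CJKV}.)

The given coloring induces a proper coloring $c\colon V(H)\to[k+1]$. Number the
vertices $x$ of $H$ by distinct positive integers $p(x)$. For an edge $a=xy$, let
$\delta(a)\in\mathbb{Z}^{k+1}$ have $p(x)$ in coordinate $c(x)$, $p(y)$ in
coordinate $c(y)$, $-p(x)-p(y)$ in one further coordinate, and zeros elsewhere.
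Here we use $k\ge2$. For each $s\in[k+1]$, sort the edges by $\delta_s$, breaking
ties arbitrarily, and let $<_s$ be the resulting lexicographic order of the
leaves. Represent a leaf by $S(z)$, where $z_s$ is its rank in $<_s$ divided by
$N+1$.

Consider two distinct leaves, and let $a$ and $a'$ be their entries in the first
position where they differ. The vectors $\delta(a)$ and $\delta(a')$ are distinct
and both have sum zero. So two of the orders $<_s$ disagree on these leaves, and
the leaves meet by~\eqref{eq:stairs}. Thus the clique is represented correctly.

Now consider a slot $(\tau,x)$ and let $s=c(x)$. The edges incident with $x$ are
exactly those with $\delta_s=p(x)$, so the leaves that use the slot form an
interval of $<_s$. Represent $e(\tau,x,j)$ by the shortest piece of
$f_{|\tau|,j}\cap Q_s$ that meets all these leaves. It meets no other leaf and no
other frame. Two crumbs on the same frame and in the same square belong to slots
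$(\tau,x)\ne(\tau',x')$ with $|\tau|=|\tau'|$ and $c(x)=c(x')$. No leaf uses both
slots, so the two intervals, and hence the two crumbs, are disjoint.

\medskip\noindent\emph{Proof of the second property.}
Suppose for contradiction that $F_\ell(G)$ has a $B_k$-VPG representation with
$k+1\le\ell$ and $k+1<\chi(G)$. Call a crumb \emph{mixed} if it meets both a
horizontal and a vertical segment of leaves, possibly of different leaves. Call a
slot \emph{good} if one of its crumbs is not mixed.

Fix a node $\tau$ that is not a leaf and a vertex $u$ of $G$. We claim that at
least $3\ell$ of the slots $(\tau,u_1),\dots,(\tau,u_m)$ are good. Each leaf uses
at most one of these slots. If it uses $(\tau,u_i)$, label its segments by $u_i$.
Label the segments of each frame $f_{|\tau|,j}$ by that frame. At most $2\ell N$
segments get a label. A mixed crumb $e(\tau,u_i,j)$ meets a segment of
$f_{|\tau|,j}$ and a parallel segment labeled $u_i$, and it meets no other
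labels. So it joins $u_i$ and $f_{|\tau|,j}$ with respect to the horizontal
labeled segments or with respect to the vertical ones. We apply the Chopstick
Lemma to these two families and find that at most $48\ell N$ of the crumbs
$e(\tau,u_i,j)$ are mixed. Hence at most $48\ell$ of the $m$ slots are not good,
as claimed.

For each good slot, fix one crumb that is not mixed and call it the
\emph{representative} of the slot. The leaf segments that meet it are all
horizontal or all vertical, and this is the \emph{direction} of the slot.

Let $X$ be a set of good slots used by a node $\tau$. We define a graph
$P(\tau,X)$. Its vertices are the members of $X$ and all good slots $(\tau',x)$
with $\tau'$ below $\tau$. Two of them are adjacent if one segment of some leaf
below $\tau$ meets both representatives. All slots in a component of $P(\tau,X)$
have the same direction. We say that $X$ is \emph{separated at $\tau$} if its
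members lie in distinct components. Note that if $\tau'=\tau a$, and $X'$ is a
set of good slots used by $\tau'$ and contained in
$X\cup\{(\tau,x):x\in V(H)\}$, then $P(\tau',X')$ is a subgraph of $P(\tau,X)$.

We show by induction that for each $d\le k+2$, some set of $d$ slots is separated
at a node of length $d$. For $d=0$ take the empty set and the empty sequence. Let
$X$ be separated at $\tau$, where $|X|=|\tau|=d\le k+1$. As $d\le\ell$, the node
$\tau$ is not a leaf.

Suppose first that some good slot $(\tau,x)$ lies in a component of $P(\tau,X)$
with no member of $X$. For any edge $a$ incident with $x$, the set
$X\cup\{(\tau,x)\}$ is then separated at $\tau a$.

Otherwise, all good slots $(\tau,x)$ lie in the $d$ components that meet $X$.
Since $3\ell>2d$, we can assign to each vertex $u$ of $G$ one of these components
that contains three of the slots $(\tau,u_i)$. Since $d<\chi(G)$, the two ends of
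some edge $uv$ are assigned the same component $K$. Let $\xi$ be the member of
$X$ in $K$. After renumbering, $K$ contains $(\tau,u_i)$ and $(\tau,v_j)$ for all
$i,j\in[3]$. Let $\tau_{ij}$ be $\tau$ followed by the edge $u_iv_j$, and put
\[
X_{ij}=(X\setminus\{\xi\})\cup\{(\tau,u_i),(\tau,v_j)\}.
\]
We claim that $X_{ij}$ is separated at $\tau_{ij}$ for some $i,j\in[3]$.

Assume that it never is. The members of $X\setminus\{\xi\}$ lie in distinct
components of $P(\tau,X)$ other than $K$. So for all $i,j\in[3]$, the slots
$(\tau,u_i)$ and $(\tau,v_j)$ lie in one component of $P(\tau_{ij},X_{ij})$. This
component is contained in $K$, and hence in
\[
Y_{ij}^+=Y_{ij}\cup\{(\tau,u_i),(\tau,v_j)\},\quad\text{where }
Y_{ij}=\{(\tau',x)\in K:\tau'\text{ is below }\tau_{ij}\}.
\]
Apply the Skewer Lemma, in the direction of $K$, to the representatives of the
slots in $\bigcup_{i,j}Y_{ij}^+$. Among these representatives, a leaf below
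$\tau_{ij}$ meets only those of $Y_{ij}^+$. Therefore, in the planar graph given
by the lemma, $(\tau,u_i)$ and $(\tau,v_j)$ are connected within $Y_{ij}^+$. The
nine sets $Y_{ij}$ are pairwise disjoint, so this planar graph contains a
subdivision of $K_{3,3}$. This is impossible, and the induction is complete.

Finally, let $k+2$ slots be separated at $\tau$. Any leaf below $\tau$ meets all
their representatives, and none of its segments meets two of them. It therefore
has at least $k+2$ segments, a contradiction.
\qed\end{proof}

Complete graphs now give the separation.

\begin{corollary}\label{cor:sep}
For every $k\ge0$, some split graph is in $B_{k+1}$-VPG but not in $B_k$-VPG.
\end{corollary}

\begin{proof}
For $k\ge1$ take $F_{k+1}(K_{k+2})$. For $k=0$, take a clique on $[99]$ and add,
for each pair of its vertices, a new vertex adjacent to just this pair. The paths
$(0,p)\to(p,p)\to(p,100)$ for $p\in[99]$, with a short segment at each crossing,
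form a $B_1$-VPG representation. In a $B_0$-VPG representation, $50$ segments of
the clique would be parallel. This contradicts the Chopstick Lemma, as
$\binom{50}{2}>24\cdot50$.
\qed\end{proof}

\section{Hardness Results}
\label{sec:hardness}

We come to the main theorem.

\begin{theorem}\label{thm:hardness}
For every fixed $k\ge1$, it is NP-complete to decide whether a split graph is in
$B_k$-VPG, even if a $B_{k+1}$-VPG representation of the graph is part of the
input.
\end{theorem}

\begin{proof}[for $k\ge2$]
Take an instance of $3$-colorability without isolated vertices. Replace each edge
$uv$ by a new triangle $abu'$ together with the edges $ua$, $ub$ and $u'v$. Every
proper $3$-coloring gives $u$ and $u'$ the same color, and $3$-colorability is
unchanged. The new graph has a proper $4$-coloring in which all the old vertices
get the fourth color. Adding $k-2$ universal vertices, we obtain a graph $G$ with
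a known $(k+2)$-coloring, for which $(k+1)$-colorability is NP-hard to decide. By
Theorem~\ref{thm:cake}, we can compute a $B_{k+1}$-VPG representation of
$F_{k+1}(G)$, and this graph is in $B_k$-VPG if and only if $\chi(G)\le k+1$.
\qed\end{proof}

For $k=1$ we reduce from 3-SAT, and we encode the truth values by the order of
parallel segments. Let $\Phi$ be a formula in which every clause has three
literals on distinct variables. Let $W$ be the set consisting of
\begin{itemize}
\item a \emph{guard} $g$,
\item a triple $W_u=\{u,\bar u,o_u\}$ for each variable $u$, and
\item a triple $W_C=\{C_\lambda:\lambda\in C\}$ for each clause $C$.
\end{itemize}
Put $n=|W|$. The following pairs of subsets of $W$ are called \emph{patterns}:
\begin{itemize}
\item the \emph{full} pattern $(W,W)$,
\item the pattern $(\{g\},\{u,\bar u\})$ for each variable $u$, and
\item the \emph{row} $(W_C,\{\bar\lambda\})$ and the \emph{column}
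$(\{C_\lambda\},W_u)$, for each clause $C$ and each literal $\lambda\in C$, where
$u$ is the variable of $\lambda$.
\end{itemize}

A \emph{cell} for a set of patterns consists of a rectangle $\Omega$, vertical
segments $v_w$ and horizontal segments $h_w$ for $w\in W$ that all run across
$\Omega$, and pairwise disjoint paths contained in $\Omega$, one for each
pattern in the set. The path of $(X,Y)$ must meet $v_w$ exactly when $w\in X$,
and $h_w$ exactly when $w\in Y$. The cell is \emph{standard} with respect to a
bijection $\pi\colon W\to[n]$ if $\Omega=[0,n+1]^2$, the segments $v_w$ and $h_w$
lie on the lines $x=\pi(w)$ and $y=\pi(w)$, and every path has at most one bend.

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item If there is a cell for all the patterns, then $\Phi$ is satisfiable.
\item If $\Phi$ is satisfiable, then there is a standard cell for all the
patterns.
\item For any $\Phi$, we can compute in polynomial time a partition of the
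patterns into two sets and standard cells for both sets with the same $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, sort each $W_C$ by the positions of the segments $v_w$, and
each $W_u$ by the heights of the segments $h_w$, breaking ties arbitrarily. The
path of $(\{g\},\{u,\bar u\})$ meets $h_u$ and $h_{\bar u}$ but not $h_{o_u}$. So
the middle element of $W_u$ is a literal, and we declare this literal true.

Let $C_\lambda$ be the middle element of $W_C$, and suppose that $\lambda$ is
false. Then $\bar\lambda$ is the middle element of its triple $W_u$. The path of
the row $(W_C,\{\bar\lambda\})$ stays strictly between the two outer horizontal
segments of $W_u$, and it meets both outer vertical segments of $W_C$. Likewise,
the path of the column $(\{C_\lambda\},W_u)$ stays strictly between these two
vertical segments and meets both these horizontal ones. In the rectangle bounded
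by the four outer segments, one path connects left to right and the other
connects top to bottom. Hence they meet, a contradiction. So every clause
contains a true literal.

For the other two parts, choose $\pi$ so that each triple is consecutive and
$o_u$ is last in $W_u$. Draw the full pattern as $(0,n)\to(0,0)\to(n,0)$. Draw
$(\{g\},\{u,\bar u\})$ as the unit piece of $v_g$ between $h_u$ and $h_{\bar u}$.
The row and the column of a pair $(C,\lambda)$ belong to the $2\times2$
\emph{box} spanned by the vertical segments of $W_C$ and the horizontal segments
of $W_u$. Draw them as the parts of $h_{\bar\lambda}$ and of $v_{C_\lambda}$ in
this box. Any two boxes are at distance at least $1$ in the maximum norm, and the
same holds for a box and the other paths. Thus the only intersections are between
the row and the column of one box. Moving all the columns to a second cell proves
the third part.

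If $\Phi$ is satisfiable, put the true literal in the middle of each $W_u$, and
put some $C_\lambda$ with $\lambda$ true in the middle of each $W_C$. In every
box, the row or the column now runs along a side. Move this one out of the box by
$1/3$, extend it by $1/3$ at one end, and there attach an arm of length $1/3$
leading back to its original line. The new path has one bend, avoids the box, and
meets the same segments $v_w$ and $h_w$ as before. All the paths are now
disjoint.
\qed\end{proof}

We next define a split graph $G_\Phi$. Let $M=c\,n^{147}$, where $c$ is a
sufficiently large absolute constant; we make no attempt to optimize this. The
clique consists of the vertices $w^s$ for $w\in W$ and $s\in[M]$, and those with
superscript $s$ form \emph{copy} $s$. For all $s<t$ and each pattern $(X,Y)$, the
independent set has a vertex with neighborhood
$\{w^s:w\in X\}\cup\{w^t:w\in Y\}$. We call these vertices the \emph{links} of
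the pair $\{s,t\}$.

\begin{lemma}\label{lem:force}
If $G_\Phi$ is in $B_1$-VPG, then there is a cell for all the patterns.
\end{lemma}

\begin{proof}
Fix a representation. Each path $w^s$ is the union of a horizontal segment
$h(w^s)$ and a vertical segment $v(w^s)$, possibly degenerate, with a common
endpoint. Let $x(w^s)$ be the $x$-coordinate of $v(w^s)$. After a reflection, we
may assume that $h(g^s)$ extends to the right from this endpoint, or is
degenerate, for at least $M/2$ copies $s$. We find the cell in three steps.

\medskip\noindent\emph{Step 1: many copies cross each other.}
Call a pair $\{s,t\}$ \emph{exceptional} if one of its links meets a segment of
copy $s$ and a segment of copy $t$ that do not cross. There are $4n^2$ ways to
specify these two segments within their copies. Fix one, and form a bipartite
graph on two copies of $[M]$ whose edges are the pairs $(s,t)$ with $s<t$ that
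are exceptional in this way. If it contained $K_{49,49}$, we would have $98$
segments, no two crossing, labeled by $98$ different copies. The links would join
$49^2>24\cdot98$ pairs of labels, contrary to the Chopstick Lemma. A bipartite
graph with parts of size $M$ and no $K_{49,49}$ has $O(M^{2-1/49})$
edges~\cite{KST}, so there are $O(n^2M^{2-1/49})$ exceptional pairs in all.

Put $r=300n$. By Tur\'an's theorem, the $M/2$ copies above include
$\Omega(M^{1/49}/n^2)$ copies with no exceptional pair among them. For large $c$
this is at least $3r$. We keep $3r$ such copies and discard the rest.

The full link of two of these copies meets every path in both, and every segment
that it meets in one copy crosses every segment that it meets in the other. So it
meets all the horizontal segments of one copy, say $s$, and all the vertical
segments of the other copy $t$. In particular $h(g^s)$ crosses $v(g^t)$, which
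gives $x(g^s)<x(g^t)$. Renumber the copies $1,\dots,3r$ by increasing $x(g^s)$.
Then the following holds.
\begin{itemize}
\item[($*$)] For $s<t$ and all $w,w'\in W$, the segments $h(w^s)$ and $v(w'^t)$
cross, and the full link of $\{s,t\}$ meets both.
\end{itemize}

\noindent\emph{Step 2: most links stay inside a grid.}
Divide $[3r]$ into consecutive intervals $I_1,I_2,I_3$ of length $r$, and let
$i\in\{1,2\}$. By ($*$), the horizontal segments of the copies in $I_i$ and the
vertical segments of the copies in $I_{i+1}$ form a complete grid. Let $\Omega_i$
be the smallest axis-parallel rectangle containing all its crossings. Every grid
segment runs across $\Omega_i$, and the boundary of $\Omega_i$ is covered by four
grid segments.

Say that $(s,t)\in I_i\times I_{i+1}$ \emph{leaks} if one of its links meets grid
segments of both copies but is not contained in $\Omega_i$. At most $4r$ pairs
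involve a copy that owns one of the four boundary segments. For any other leaking
pair, the link in question avoids the boundary, so it is disjoint from
$\Omega_i$. The grid segments have $4nr$ stubs outside $\Omega_i$, and no two
stubs cross. Label the stubs by their copies. The link then joins $s$ and $t$, so
the Chopstick Lemma allows at most $96nr$ such pairs. Altogether, at most
$100nr=r^2/3$ pairs in $I_i\times I_{i+1}$ leak.

Choose $(q,s,t)\in I_1\times I_2\times I_3$ uniformly at random. With probability
at least $1-2/3-3/r>0$, neither $(q,s)$ nor $(s,t)$ leaks, $s+1\in I_2$, and
$t-1,t+1\in I_3$. Fix such a choice.

\medskip\noindent\emph{Step 3: the links of $\{s,t\}$ form a cell.}
The full link of $\{q,s\}$ lies in $\Omega_1$. It meets all the segments
$v(w^s)$, including $v(g^s)$, and it avoids $v(g^{s+1})$, which runs across
$\Omega_1$. Hence $x(w^s)<x(g^{s+1})$ for all $w$. The same argument for the full
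link of $\{s,t\}$ in $\Omega_2$ gives $x(g^{t-1})<x(w^t)<x(g^{t+1})$ for all $w$.
By ($*$), $h(w^t)$ crosses $v(g^{t+1})$, so it extends to the right from
$x(w^t)$. As $x(g^{s+1})<x(g^{t-1})$, no vertical segment of copy $s$ meets a
horizontal segment of copy $t$.

Every link of $\{s,t\}$ meets both copies, and the pair is not exceptional.
Therefore every such link meets only horizontal segments in copy $s$ and only
vertical segments in copy $t$. Since $(s,t)$ does not leak, all these links lie
in $\Omega_2$. With $h_w=h(w^s)$ and $v_w=v(w^t)$ they form a cell for all the
patterns, possibly after exchanging the two coordinates.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:hardness} for $k=1$]
The graph $G_\Phi$ has polynomial size. If it is in $B_1$-VPG, then $\Phi$ is
satisfiable by Lemmas~\ref{lem:force} and~\ref{lem:cell}.

Conversely, let $\Phi$ be satisfiable, and take a standard cell for all the
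patterns, with its bijection $\pi$. Put $L=2n(M+1)$, and represent $w^s$ by
\[
(0,p)\to(p,p)\to(p,L),\qquad\text{where }p=2ns+\pi(w).
\]
Any two of these paths cross. For $s<t$, the vertical segments of copy $s$ and
the horizontal segments of copy $t$ run across the square
$(2ns,2nt)+[0,n+1]^2$, and no other segment meets this square. The squares are
pairwise disjoint. Placing a translate of the cell in each of them gives a
$B_1$-VPG representation of $G_\Phi$.

For an arbitrary $\Phi$, take the two cells from the third part of
Lemma~\ref{lem:cell}, and represent $w^s$ by
\[
(0,p)\to(p,p)\to(p,L+p)\to(L,L+p),
\]
with $p$ as before. For $s<t$, place the first cell in the same square as above.
The square $(2nt,L+2ns)+[0,n+1]^2$ is traversed by the vertical segments of copy
$t$ and by the last segments of copy $s$, and it meets no other segment. Place
the second cell there, with the two coordinates exchanged. This yields a
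$B_2$-VPG representation of $G_\Phi$ in polynomial time.
\qed\end{proof}

To widen the gap between positive and negative instances, we use two results on
approximate coloring.
\begin{itemize}
\item[(A)] For every fixed $q\ge4$, it is NP-hard to distinguish graphs with
$\chi\le q$ from graphs with $\chi\ge\binom{q}{\lfloor q/2\rfloor}$.
\item[(B)] For every fixed $q\ge3$, it is NP-hard to distinguish graphs with
$\chi\le3$ from graphs with $\chi>q$.
\end{itemize}
Statement (A) is due to Krokhin, Opr\v{s}al, Wrochna and
\v{Z}ivn\'y~\cite{KOWZ}. Statement (B) is from a recent preprint of Fei, Minzer
and Wang~\cite{FMW}, and a second proof is given in the preprint~\cite{OAI}. We
rely on (B) only in the second part of the next theorem.

\begin{theorem}\label{thm:gap}
\begin{enumerate}
\item For every fixed $k\ge3$, it is NP-hard to distinguish split graphs with
bend number at most $k$ from split graphs with bend number at least
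$\binom{k+1}{\lfloor(k+1)/2\rfloor}-1$. Hence, unless $\mathrm{P}=\mathrm{NP}$,
the bend number of split graphs cannot be approximated within any constant factor
in polynomial time.
\item For every fixed $\ell\ge3$, it is NP-hard to distinguish split graphs with
bend number at most $2$ from split graphs with bend number exactly $\ell$, even
if a $B_\ell$-VPG representation is part of the input.
\end{enumerate}
\end{theorem}

\begin{proof}
In (A) and (B) we may assume that the input graph $G$ has no isolated vertices.
For the first part, apply Theorem~\ref{thm:cake} with
$\ell=\binom{k+1}{\lfloor(k+1)/2\rfloor}-1$ to the instances of (A) with $q=k+1$.
The ratio $\ell/k$ tends to infinity with $k$.

For the second part we use the exponential graph argument of El-Zahar and
Sauer~\cite{ES}. Let $G$ be an instance of (B) with $q=\ell^{\ell+1}$. Let $G'$
have the vertex set $V(G)\times[\ell+1]$, where $(u,i)$ and $(v,j)$ are adjacent
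if $uv\in E(G)$ and $i\ne j$. The second coordinate is a proper
$(\ell+1)$-coloring of $G'$, so Theorem~\ref{thm:cake} gives a $B_\ell$-VPG
representation of $F_\ell(G')$. If $\chi(G)\le3$, then $\chi(G')\le3$, and so
$\bend(F_\ell(G'))\le2$.

Now suppose that $G'$ has a proper $\ell$-coloring $c'$, and assign to each
$u\in V(G)$ the function $c'(u,\cdot)\colon[\ell+1]\to[\ell]$. Such a function
takes the same value at some $i\ne j$. Adjacent vertices $u$ and $v$ cannot get
the same function, since then $c'(u,i)=c'(v,j)$. Hence $\chi(G)\le q$. Thus
$\chi(G)>q$ implies $\chi(G')=\ell+1$ and $\bend(F_\ell(G'))=\ell$.
\qed\end{proof}

\section{Concluding Remarks}

Together with~\cite{CCS,GolRies}, Theorem~\ref{thm:hardness} determines the
complexity of recognizing $B_k$-VPG graphs among split graphs and among chordal
graphs. The problem is polynomial for $k=0$ and NP-complete for every $k\ge1$. In
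both families the hierarchy is strict at every level. Our lower bounds never use
the number of bends of the paths in the independent set, so they remain valid
when those paths are unrestricted.

One may hope that for all $1\le k<\ell$ it is NP-hard to distinguish split graphs
with bend number at most $k$ from those with bend number $\ell$.
Theorem~\ref{thm:hardness} proves this for $\ell=k+1$, and Theorem~\ref{thm:gap},
using (B), proves it for all $k\ge2$. We have not settled the remaining case,
$k=1$ and $\ell\ge3$. It is conceivable that for some constant $\ell$, a
$B_\ell$-VPG representation of every split $B_1$-VPG graph can be found in
polynomial time.

The size of the layer cake is exponential in $\ell$, so we also do not know
whether the bend number of split graphs is hard to approximate within a
polynomial factor. Finally, our results do not address the conjecture
of~\cite{CJKV} for the other restrictions mentioned there, namely claw-free
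chordal graphs, bull-free chordal graphs, and grids with two rows.

\end{document}
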